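\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\sSet}{\mathsf{sSet}}
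\newcommand{\Lbar}{\overline{L}}
\newcommand{\Rbar}{\overline{R}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title{Homotopical Adjoint Lifting Theorem for Monads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
White and Yau gave sufficient conditions for a Quillen equivalence of monoidal model categories to lift to algebras over colored operads. We extend their theorem to monads, with no monoidal or simplicial structure on the categories or on the adjunction, and we obtain a necessary and sufficient condition: the comparison map must be a weak equivalence on free algebras. Over an additive model category, this criterion holds for every analytic monad whose underlying functor satisfies a cubical pushout product axiom. The existence of the semi-model structure on algebras is part of the conclusion. There are versions over topological model categories and for colored operads, and the latter contains the theorem of White and Yau. We also prove that the criterion is false for general monads preserving sifted colimits. Three counterexamples show that additivity, analyticity, and the pushout product axiom are each needed.
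\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The classical Adjoint Lifting Theorem \cite{borceux} (4.5.6) is a statement about monads. Suppose $\sS$ and $\sT$ are monads on $\M$ and $\N$, and a right adjoint $R$ is covered by a functor $\Rbar$ between the categories of algebras. If $\Alg(\sT)$ has coequalizers, the theorem supplies the left adjoint $\Lbar$ in the diagram
\[
\xymatrix@C+18pt@R+8pt{
\Alg(\sS) \ar@<2.5pt>[r]^-{\Lbar} \ar@<2.5pt>[d]^-{U} & \Alg(\sT) \ar@<2.5pt>[l]^-{\Rbar} \ar@<2.5pt>[d]^-{U}\\
\M \ar@<2.5pt>[r]^-{L} \ar@<2.5pt>[u]^-{F} & \N. \ar@<2.5pt>[l]^-{R} \ar@<2.5pt>[u]^-{F}}
\]
The homotopical problem is to decide whether $(\Lbar,\Rbar)$ is a Quillen equivalence when $(L,R)$ is one. The case $L=\mathrm{Id}$ is the problem of rectification.

Most of what is known concerns operads \cite{ss03,bm03,fresse-book,muro}. White and Yau \cite{wy} solved the problem for entrywise equivalent, entrywise cofibrant colored operads over a \emph{nice} Quillen equivalence. Niceness is a list of equivariant conditions, which they verified in characteristic zero. They also treated $\Sigma$-cofibrant operads. For a map of admissible operads in one category, Pavlov and Scholbach \cite{ps} (1.2) showed, under technical assumptions, that rectification can be tested on free algebras. Their change of base theorem \cite{ps} (1.3) is for cofibrant operads. Carmona \cite{carmona} obtained further results on both questions by means of enveloping operads. These arguments depend on the tensor product, which is used to filter cell attachments of algebras. A general monad has no such filtration.

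Our main theorem applies to monads. A monad is \emph{sifted} if it preserves reflexive coequalizers and filtered colimits. It is \emph{analytic} if, in addition, its underlying functor is built by colimits from functors of finite degree. The remaining terms are defined in Sections \ref{sec:model} and \ref{sec:monads}, and $Q$ denotes cofibrant replacement. The following is proved in Section \ref{sec:main}.

\begin{main}[Lifting Quillen Equivalences]\label{thm:A}
Suppose:
\begin{enumerate}
\item $L:\M\rightleftarrows\N:R$ is a Quillen equivalence of cofibrantly generated model categories.
\item $\sS$ and $\sT$ are monads on $\M$ and $\N$, and $\Rbar:\Alg(\sT)\to\Alg(\sS)$ satisfies $U\Rbar=RU$.
\item Each of the two monads has one of the following types, not necessarily the same one.
\begin{enumerate}
\item Its base category is additive, it is analytic, and its underlying functor satisfies the pushout product axiom (Def.~\ref{def:analytic}).
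\item Its base category has divisible cylinders (Def.~\ref{def:divisible}), it is analytic, and it satisfies the relative pushout product axiom (Def.~\ref{def:cell}).
\item It is the monad of a colored operad that is $\Sigma$-cofibrant, or is entrywise cofibrant over a base satisfying $(\clubsuit)$, or is arbitrary over a base satisfying $(\mathrm{h})$ (Def.~\ref{def:club}).
\end{enumerate}
\end{enumerate}
Then $\Alg(\sS)$ and $\Alg(\sT)$ have transferred semi-model structures. Moreover, $(\Lbar,\Rbar)$ is a Quillen equivalence if and only if the comparison map
\[LQ\sS Z\longrightarrow \sT LZ\]
is a weak equivalence for every cofibrant $Z\in\M$.
\end{main}

In type (a), nothing is assumed about the multiplication of the monad or about its algebras. Type (b) is available, for example, over every topological model category. All three types have a property that we call \emph{convergence}. Theorem \ref{thm:convergent} proves the criterion for all convergent monads. It also shows that convergence of either monad is necessary once the other is convergent.

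In Section \ref{sec:special}, we deduce both lifting theorems of \cite{wy}, with some of their hypotheses removed. We also obtain semi-model structures and rectification for non-operadic monads on chain complexes in any characteristic, such as divided power monads.

One would like Theorem \ref{thm:A} to hold for all sifted monads with well-behaved transferred model structures. In Section \ref{sec:counter}, we disprove this. The same examples show that none of the three conditions in (a), or in (b), can be omitted.

\begin{main}[Sharpness]\label{thm:B}
There are model categories $\V$ and maps $\sS\to\sT$ of sifted monads on $\V\times\V$ with the following properties. The monad $\sT$ comes from a $\Sigma$-cofibrant operad. Both categories of algebras have transferred model structures, and both forgetful functors preserve cofibrations. The map $\sS Z\to\sT Z$ is a weak equivalence for all $Z$, but the induced adjunction is not a Quillen equivalence. Any one of the following can be arranged.
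\begin{enumerate}
\item $\V=\Ch(k)$ for a given field $k$, and $\sS$ satisfies the relative pushout product axiom.
\item $\V=\sSet$, and $\sS$ is analytic and satisfies the relative pushout product axiom.
\item $\V=\Ch(\mathbb{F}_2)$, and $\sS$ is analytic and preserves cofibrations and weak equivalences.
\end{enumerate}
\end{main}

Several ideas in the proofs come from earlier work. Resolving a cell attachment by a bar construction goes back at least to \cite{ekmm} (VII.3). For monads compatible with a geometric realization, bar constructions are a standard tool; see \cite{jn,kmz}. Simplicial-cosimplicial models for certain non-operadic algebras appear in \cite{ahkn}. Convergence plays the role of the colimit hypothesis in the Barr--Beck--Lurie theorem \cite{lurie} (4.7.3.5), which has been verified for classes of operads in \cite{ps} (7.9) and \cite{marc}. Our treatment of type (c) uses the usual operadic filtration \cite{harper,wy-loc}.

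The main new work is in types (a) and (b), where neither a realization nor a filtration is available. There we cut a mapping cylinder in arbitrarily many places. The idea of making many parallel cuts is borrowed from Weiss's manifold calculus \cite{weiss}. The cubical notion of degree is a strict form of Goodwillie's \cite{goodwillie}. For its relation to realizations in stable $\infty$-categories, see \cite{bgmn}.

\section{Model Categories}\label{sec:model}

This section fixes conventions and introduces our conditions on functors and on model categories.

\subsection{Homotopy Colimits and Semi-Model Categories}

Throughout, $\M$ and $\N$ are cofibrantly generated model categories \cite{hirschhorn,hovey}, and $Q$ is a cofibrant replacement functor. The cofibrant objects of the under category $X/\M$ are the cofibrations $X\to Y$.

Homotopy colimits are always taken in the homotopy invariant sense, and we use their standard properties. They commute with each other, and $LQ$ preserves them if $L$ is left Quillen. The colimit of a projectively cofibrant diagram is a homotopy colimit. So is a pushout of cofibrant objects along a cofibration. The homotopy colimit of a bisimplicial object is that of its diagonal. An augmented simplicial object with an extra degeneracy is a homotopy colimit diagram.

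We use \emph{semi-model categories} in the sense of \cite{fresse-book} (12.1.1): the initial object is cofibrant, and the lifting and factorization axioms are required only for maps with cofibrant domain. This includes the notion used in \cite{wy}. The cofibrant objects form a category of cofibrant objects, so Ken Brown's Lemma and the Gluing Lemma \cite{gj} (II.8) apply to them. A \emph{Quillen adjunction} is one whose right adjoint preserves fibrations and trivial fibrations. It is a \emph{Quillen equivalence} if, for $A$ cofibrant and $B$ fibrant, a map $LA\to B$ is a weak equivalence exactly when its adjoint is.

\subsection{Cubes and Analytic Functors}

For a finite set $N$, an \emph{$N$-cube} is a diagram $Y_\bullet=(Y_I)_{I\subseteq N}$. Its \emph{last vertex} is $Y_N$, and its \emph{corner map} is
\[\colim_{I\subsetneq N}Y_I\longrightarrow Y_N.\]
For $N=\varnothing$ this is the map from the initial object. A cube is projectively cofibrant if the corner map of $(Y_I)_{I\subseteq N'}$ is a cofibration for all $N'\subseteq N$. A map of cubes is a projective cofibration if, for each $N'\subseteq N$, the resulting cube of dimension $|N'|+1$ has a cofibration as its corner map.

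A \emph{pushout cube} is one whose two-dimensional faces are pushouts. In dimension at least two, its corner map is invertible. A \emph{cofibration cube} is a pushout cube of cofibrations between cofibrant objects. A cube is \emph{free} if it has the form $I\mapsto\coprod_{J\subseteq I}E_J$. The corner map of a free cube is the inclusion of the summands with $J\neq N$.

\begin{definition}\label{def:analytic}
Suppose $G$ is a functor between model categories.
\begin{enumerate}
\item $G$ has \emph{degree at most $n$} if the corner map of $GY_\bullet$ is invertible for every pushout cube $Y_\bullet$ of dimension greater than $n$.
\item The \emph{analytic} functors form the smallest class that contains the functors of finite degree and is closed under small colimits.
\item $G$ satisfies the \emph{pushout product axiom} if the corner map of $GY_\bullet$ is a cofibration for every cofibration cube $Y_\bullet$, and $G$ sends trivial cofibrations between cofibrant objects to weak equivalences.
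\end{enumerate}
\end{definition}

The first two notions do not involve the model structures. A functor satisfying (3) sends cofibration cubes to projectively cofibrant cubes, and it preserves weak equivalences between cofibrant objects. The name comes from $G=\otimes$, for which the corner map of the square formed by two cofibrations is their pushout product.

\begin{remark}\label{rem:degree}
The following observations help to recognize analytic functors.
\begin{enumerate}
\item A \emph{coproduct cube} is one of the form $I\mapsto B\sqcup\coprod_{i\in I}Z_i$. Every pushout cube is a reflexive coequalizer of coproduct cubes, namely of
\[Y_\varnothing\sqcup\coprod_{i\in I}(Y_\varnothing\sqcup Y_{\{i\}})\rightrightarrows Y_\varnothing\sqcup\coprod_{i\in I}Y_{\{i\}}.\]
So if $G$ preserves reflexive coequalizers, its degree can be tested on coproduct cubes.
\item Any functor $G$ between cocomplete additive categories sends coproduct cubes to free cubes. To see this, split the commuting idempotents $G(p_i)$, where $p_i$ kills $Z_i$. The summands are sums of cross effects. Hence, if $G$ preserves reflexive coequalizers, its degree is the classical one of Eilenberg and Mac~Lane \cite{em}.
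\item Every functor defined on (graded) vector spaces preserves reflexive coequalizers. Indeed, if $X_1\rightrightarrows X_0\to X$ is one, then $X_1\to X_0\times_XX_0$ is onto, and choosing sections makes the coequalizer split.
\item A functor $G$ with values in $\Ch(k)$ is analytic if each component $G_n$ is. Indeed, $G$ is the cokernel of a natural map $\bigoplus_nG_n\otimes D^{n-1}\to\bigoplus_nG_n\otimes D^n$, where $D^n$ is the complex freely generated by one element of degree $n$. The same holds for $\Ch(k)^{\fC}$.
\end{enumerate}
\end{remark}

\subsection{Model Category Assumptions}

A \emph{cylinder} on a cofibrant object $X$ is a factorization $X\sqcup X\to C\to X$ of the fold map into a cofibration and a weak equivalence. For objects $C$ and $D$ under $X\sqcup X$, let $C*D$ be obtained by gluing the right end of $C$ to the left end of $D$. It is a cylinder if $C$ and $D$ are.

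\begin{definition}\label{def:divisible}
We say that $\M$ has \emph{divisible cylinders} if each cofibrant object $X$ has cylinders $C$ and $D$ and a map $\delta:D\to C*D$ under $X\sqcup X$ such that either $\delta$ is invertible, or sequential colimits in $\M$ preserve weak equivalences.
\end{definition}

\begin{example}
A topological model category has divisible cylinders, with $C=D=X\otimes[0,1]$. So does a model category in which all objects are fibrant and sequential colimits preserve weak equivalences. In that case take any $C=D$. The two ends of $C*C$ are homotopic, so they are homotopic through $C$ by \cite{hovey} (1.2.6).
\end{example}

\begin{example}\label{ex:additive}
Every additive model category has divisible cylinders, by an Eilenberg swindle. For $p:X\to K$, let $\mathrm{Cyl}(p)=X\oplus K$, with left end $(1,p)$ and right end $(1,0)$. The map $X\oplus X\to \mathrm{Cyl}(p)$ is isomorphic to $1\oplus p$. So $\mathrm{Cyl}(p)$ is a cylinder if $p$ is a cofibration and $K\to0$ is a weak equivalence. Choose any such $p$, and put
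\[q=(p,0,0,\dots):X\to K^{\oplus\mathbb{N}},\qquad C=\mathrm{Cyl}(p),\qquad D=\mathrm{Cyl}(q).\]
Then $C*D\cong\mathrm{Cyl}(p,p,0,\dots)$. The automorphism of $K^{\oplus\mathbb{N}}$ that adds the first coordinate to the second gives an isomorphism $\delta:D\to C*D$.
\end{example}

The next conditions are used only for operads. Write $i^{\square n}$ for the $n$-fold pushout product of a map $i$.

\begin{definition}\label{def:club}
Suppose $\V$ is a cofibrantly generated symmetric monoidal model category.
\begin{quote}
$(\clubsuit)$: If $Z$ is a $\Sigma_n$-object that is cofibrant in $\V$, and $i$ is a (trivial) cofibration, then $Z\otimes_{\Sigma_n}i^{\square n}$ is a (trivial) cofibration \cite{wy}.
\end{quote}
\begin{quote}
$(\mathrm{h})$: $\V$ is combinatorial and symmetric h-monoidal \cite{ps} (Section 2), its generating cofibrations have cofibrant domains, and filtered colimits preserve weak equivalences.
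\end{quote}
\end{definition}

Under $(\mathrm{h})$, the map $Z\otimes_{\Sigma_n}i^{\square n}$ is an h-cofibration for every $Z$ and every cofibration $i$. In particular $\V$ is left proper, and pushouts along these maps are homotopy pushouts \cite{bb} (Section 1).

\section{Monads}\label{sec:monads}

Here we set up cell attachments of algebras and define convergence.

\subsection{Semi-Model Structures on Algebras}

Suppose $\sT$ is a sifted monad on $\M$, with free-forgetful adjunction $F\dashv U$. Then $\Alg(\sT)$ is bicomplete, and $U$ preserves reflexive coequalizers and filtered colimits.

\begin{definition}\label{def:cell}
Suppose $A$ is an algebra, $X$ is cofibrant, and $u:X\to UA$ is a map. For $Y\in X/\M$, put
\[A[Y]=A\sqcup_{FX}FY,\qquad \sT_u(Y)=U(A[Y]).\]
A \emph{cell algebra} is one built from the initial algebra by a transfinite composition of maps $A\to A[Y]$, where each $X\to Y$ is a cofibration between cofibrant objects. The monad satisfies the \emph{relative pushout product axiom} if $\sT_u:X/\M\to\M$ satisfies the pushout product axiom for every cell algebra $A$ and every such $u$.
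\end{definition}

Taking $A$ and $X$ initial gives $\sT_u=\sT$. We will also use the isomorphisms
\begin{equation}\label{eq:free}
A[X\sqcup Z]\cong A\sqcup FZ,\qquad A[Y\sqcup Z]\cong A[Y]\sqcup FZ.
\end{equation}

\begin{lemma}\label{lem:analytic}
If $\sT$ is analytic, then so is each functor $\sT_u$.
\end{lemma}

\begin{proof}
The canonical presentation $F\sT UA\rightrightarrows FUA\to A$ is a reflexive coequalizer under $FX$. Push it out along $FX\to FY$ and apply $U$. This gives a coequalizer
\[\sT(\sT UA\sqcup_XY)\rightrightarrows\sT(UA\sqcup_XY)\longrightarrow\sT_u(Y),\]
natural in $Y$. The first two functors are analytic, since precomposition with a functor that preserves pushouts does not raise degree.
\end{proof}

\begin{definition}\label{def:adm}
We call a sifted monad \emph{semi-admissible} if:
\begin{enumerate}
\item Its algebras form a semi-model category with weak equivalences and fibrations created by $U$.
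\item Every cofibrant algebra is a retract of a cell algebra.
\item $U$ sends transfinite compositions of cofibrations between cofibrant algebras to homotopy colimit diagrams.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:adm}
Suppose the structure in (1) is cofibrantly generated by free maps, and $U$ preserves cofibrant objects and cofibrations between them. Then (3) is clear. Condition (2) also holds, since attaching a cofibration $X\to Y$ to $A$ is the same as attaching $UA\to UA\sqcup_XY$.
\end{remark}

We use the following transfer theorem.

\begin{theorem}[\cite{fresse-book} (12.1.4)]\label{thm:transfer}
Suppose $\sT$ is sifted and $\sT\varnothing$ is cofibrant. Suppose $UA\to U(A[Y])$ is a (trivial) cofibration whenever $X\to Y$ is a (trivial) cofibration with cofibrant domain, $UA$ is cofibrant, and $A$ is a cell complex of free maps on cofibrations. Then $\Alg(\sT)$ has a transferred semi-model structure, cofibrantly generated by free maps, and $U$ preserves cofibrations with cofibrant domain.
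\end{theorem}

\subsection{Convergence}

Fix a cofibrant $X\in\M$. The comonad $X\sqcup-$ on $X/\M$ gives the \emph{bar resolution} $B_\bullet Y\to Y$, with
\[B_nY=X\sqcup(X^{\sqcup n}\sqcup Y).\]
If $Y$ is cofibrant in $X/\M$, then so is each $B_nY$.

\begin{definition}
A functor $G:X/\M\to\N$ \emph{converges at $Y$} if $\hocolim_{\Delta^{\mathrm{op}}}G(B_\bullet Y)\to G(Y)$ is a weak equivalence. It is \emph{convergent} if it converges at every cofibrant $Y\in X/\M$. A semi-admissible monad $\sT$ is \emph{convergent} if $\sT_u$ is convergent for all $u:X\to UA$ with $X$ and $A$ cofibrant.
\end{definition}

\begin{lemma}\label{lem:formal}
Consider functors $X/\M\to\N$, evaluated on cofibrant objects.
\begin{enumerate}
\item Convergent functors are closed under objectwise weak equivalences and objectwise homotopy colimits.
\item A functor that factors through the forgetful functor $X/\M\to\M$ is convergent.
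\item Suppose a map of convergent functors is a weak equivalence at $X\sqcup Z$ for all cofibrant $Z\in\M$. Then it is a weak equivalence at every cofibrant $Y\in X/\M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Homotopy colimits are homotopy invariant and commute with each other, which gives (1). The image of $B_\bullet Y\to Y$ in $\M$ has an extra degeneracy, which gives (2). Each $B_nY$ has the form $X\sqcup Z$ with $Z$ cofibrant, which gives (3).
\end{proof}

\subsection{The Comparison Map}

Suppose $L:\M\rightleftarrows\N:R$ is a Quillen adjunction, $\sS$ and $\sT$ are semi-admissible, and $U\Rbar=RU$. Then $(\Lbar,\Rbar)$ is a Quillen adjunction and $\Lbar F\cong FL$. The unit $A\to\Rbar\Lbar A$ has an underlying adjoint $LUA\to U\Lbar A$. The \emph{comparison map} is the composite
\[\chi_A:LQUA\longrightarrow LUA\longrightarrow U\Lbar A.\]
When $UA$ is cofibrant, $Q$ may be omitted, and this is the comparison map of \cite{ss03,wy}. The map in Theorem \ref{thm:A} is $\chi_{FZ}$. For $u:X\to UA$, let $u'$ be the composite $LX\to LUA\to U\Lbar A$. Since $\Lbar$ preserves pushouts, we have
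\begin{equation}\label{eq:Lcell}
\Lbar(A[Y])\cong(\Lbar A)[LY],
\end{equation}
naturally in $Y$, where the right side is formed using $u'$.

\section{Main Result}\label{sec:main}

\subsection{Key Step}

The following two results take the place of the operadic filtration.

\begin{proposition}\label{prop:key}
Suppose $\M$ has divisible cylinders, $X$ is cofibrant, and $G:X/\M\to\M$ is analytic and satisfies the pushout product axiom. Then $G$ is convergent.
\end{proposition}

\begin{proposition}\label{prop:additive}
Suppose $\M$ is additive, $X$ is cofibrant, and $G:X/\M\to\M$ is analytic. If $G(X\oplus-):\M\to\M$ satisfies the pushout product axiom, then so does $G$.
\end{proposition}

Both proofs use one construction. Choose $C$, $D$, and $\delta$ for $X$ as in Def.~\ref{def:divisible}. For $m\geq0$ and $J\subseteq[m]=\{1,\dots,m\}$, let $C_j^J$ be $X\sqcup X$ if $j\in J$, and $C$ otherwise. For $Y\in X/\M$, define
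\[Y_m^J=(C_1^J*\cdots*C_m^J*D)\sqcup_XY.\]
Here $Y$ is glued to the right end, and the left end makes $Y_m^J$ an object under $X$. Thus $Y_m^J$ is a long mapping cylinder of $X\to Y$, cut at the places in $J$. The maps $X\sqcup X\to C$ give maps $Y_m^{J}\to Y_m^{J'}$ for $J\supseteq J'$. We obtain an $m$-dimensional cube with last vertex $Y_m^\varnothing$. The map $\delta$ induces maps $Y_m^J\to Y_{m+1}^J$ for $J\subseteq[m]$.

For cofibrant $Y\in X/\M$, the construction has three properties.
\begin{itemize}
\item[(P1)] The object $Y_m^J$ arises from $Y_m^{[m]}$ by attaching one copy of $X\sqcup X\to C$ for each $j\notin J$. Also, the map $Y_m^J\to (Y')_m^J$ induced by $Y\to Y'$ is a pushout of $Y\to Y'$. Hence, if $Y_\bullet$ is a cofibration cube in $X/\M$, then so is $(J,I)\mapsto(Y_I)_m^J$.
\item[(P2)] The inclusion $Y\to Y_m^\varnothing$ is a trivial cofibration in $\M$. So the maps $Y_m^\varnothing\to Y_{m+1}^\varnothing$ and the projection $Y_0^\varnothing\to Y$ are natural weak equivalences under $X$.
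\item[(P3)] If $J\neq\varnothing$ has largest element $j$, then $Y_m^J=W\sqcup(D'\sqcup_XY)$. Here $D'$ is a cylinder, and $W=C_1^J*\cdots*C_{j-1}^J$, read as $X$ if $j=1$. The structure map comes from a cofibration $X\to W$ that has a retraction. The inclusion $W\sqcup Y\to Y_m^J$ is a natural weak equivalence under $X$.
\end{itemize}

Now put
\[P_mG(Y)=\colim_{\varnothing\neq J\subseteq[m]}G(Y_m^J),\]
so that $P_0G(Y)$ is initial. The map $\delta$ induces maps $P_mG(Y)\to P_{m+1}G(Y)$, compatible with the corner maps $P_mG(Y)\to G(Y_m^\varnothing)$. If $G$ is analytic, the corner maps induce an isomorphism
\begin{equation}\label{eq:cuts}
\colim_mP_mG(Y)\cong\colim_mG(Y_m^\varnothing).
\end{equation}
Indeed, if $G$ has degree at most $n$, they are invertible for $m>n$, and both sides commute with colimits in $G$.

Suppose that $\delta$ is invertible. Then the right side of \eqref{eq:cuts} is $G(Y_0^\varnothing)$. Separating the sets $J$ that contain $m$ from the others gives a pushout
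\begin{equation}\label{eq:step}
\vcenter{\xymatrix{
\displaystyle\colim_{\{m\}\subsetneq J\subseteq[m]}G(Y_m^J)\ar[r]\ar[d]_-{\kappa_m} & P_{m-1}G(Y)\ar[d]\\
G(Y_m^{\{m\}})\ar[r] & P_mG(Y).}}
\end{equation}
The map $\kappa_m$ is the corner map of the cube $(GY_m^J)_{m\in J}$.

\begin{proof}[Proof of Proposition \ref{prop:key}]
Recall that $G$ preserves weak equivalences between cofibrant objects. For $J\neq\varnothing$, (P3) shows that $Y\mapsto G(Y_m^J)$ is weakly equivalent to $Y\mapsto G(W\sqcup Y)$. The latter factors through $\M$, so both functors are convergent by Lemma \ref{lem:formal}.

By (P1) and the pushout product axiom, the cube $(GY_m^J)_J$ is projectively cofibrant. So the colimit defining $P_mG(Y)$ is a homotopy colimit, and $P_mG$ is convergent.

The left side of \eqref{eq:cuts} is also a homotopy colimit. If $\delta$ is invertible, this follows from \eqref{eq:step}, since each $\kappa_m$ is a cofibration. Otherwise, every sequential colimit in $\M$ is a homotopy colimit. Hence both sides of \eqref{eq:cuts} are convergent functors of $Y$. In either case, (P2) gives natural weak equivalences
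\[\colim_mG(Y_m^\varnothing)\longleftarrow G(Y_0^\varnothing)\longrightarrow G(Y).\]
Therefore $G$ is convergent.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:additive}]
Call an object of $X/\M$ \emph{split} if its structure map has a retraction. A cofibration cube $Y_\bullet$ with split last vertex is isomorphic to $X\oplus(Y_\bullet/X)$, and $Y_\bullet/X$ is a cofibration cube in $\M$. So the corner map of $GY_\bullet$ is a cofibration for such cubes. In the same way, $G$ sends a trivial cofibration between cofibrant objects to a weak equivalence if its target is split. By (P3), $Y_m^J$ is split whenever $J\neq\varnothing$: use the retraction on $W$ and zero on the other summand.

Now let $Y_\bullet$ be any cofibration $N$-cube in $X/\M$. Choose a cofibration $e:Y_N\to K$ such that $K\to0$ is a weak equivalence. Apply Example \ref{ex:additive} to the composite $p:X\to Y_N\to K$. Then $\delta$ is invertible, and
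\[(Y_I)_0^\varnothing=Y_I\oplus K^{\oplus\mathbb{N}},\]
with structure map $(i_I,p,0,\dots)$, where $i_I:X\to Y_I$ is the given map. The maps $(1,e|_{Y_I},0,\dots)$ are sections of the projections to $Y_I$. They are maps under $X$ and are natural in $I$. Thus $Y_\bullet$ is a retract of $(Y_\bullet)_0^\varnothing$.

Regard $\kappa_m$ in \eqref{eq:step} as a map of $N$-cubes. Its corner map over $N'\subseteq N$ is the corner map of $G$ applied to
\[\bigl((Y_I)_m^J\bigr)_{I\subseteq N',\ m\in J\subseteq[m]}.\]
This is a cofibration cube by (P1), and its last vertex $(Y_{N'})_m^{\{m\}}$ is split. So $\kappa_m$ is a projective cofibration. By \eqref{eq:cuts} and \eqref{eq:step}, the cube $G((Y_\bullet)_0^\varnothing)$ is projectively cofibrant. So is its retract $GY_\bullet$, whose corner map is therefore a cofibration.

Finally, take $Y_\bullet$ to be a trivial cofibration $Y\to Y'$ between cofibrant objects. For $J\neq\varnothing$, the map $Y_m^J\to(Y')_m^J$ is a trivial cofibration with split target, so $G$ sends it to a weak equivalence. The diagram $(GY_m^J)_{J\neq\varnothing}$ is projectively cofibrant, because each of its latching maps is the corner map for a cofibration cube with split last vertex. The same holds for $Y'$. Hence $P_mG(Y)\to P_mG(Y')$ is a weak equivalence for every $m$. Both sequences consist of cofibrations between cofibrant objects. So $G(Y_0^\varnothing)\to G((Y')_0^\varnothing)$ is a weak equivalence, and so is its retract $GY\to GY'$.
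\end{proof}

\subsection{Analytic Monads}

\begin{theorem}\label{thm:ab}
A monad of type (a) has type (b). A monad of type (b) is semi-admissible and convergent.
\end{theorem}

\begin{proof}
Suppose $\sT$ has type (a). Its base has divisible cylinders by Example \ref{ex:additive}. For an algebra $A$, write $\sT_A(Z)=U(A\sqcup FZ)$. We have $\sT_u(X\oplus-)=\sT_A$ by \eqref{eq:free}. So Lemma \ref{lem:analytic} and Proposition \ref{prop:additive} show that, if $\sT_A$ satisfies the pushout product axiom, then so does $\sT_u$ for every $u:X\to UA$. It remains to prove the axiom for $\sT_A$, which we do by induction over the cells of $A$.

For the initial algebra, $\sT_A=\sT$. Suppose the axiom holds for $\sT_A$, and let $X\to Y$ be a cofibration attached along $u$. Then $\sT_{A[Y]}=\sT_u(Y\oplus-)$ satisfies the axiom. Moreover, if $Z_\bullet$ is a cofibration cube, then $X\oplus Z_\bullet\to Y\oplus Z_\bullet$ is a cofibration cube of one higher dimension. So
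\[\sT_A(Z_\bullet)\longrightarrow\sT_{A[Y]}(Z_\bullet)\]
is a projective cofibration.

At a limit ordinal $\lambda$, we have $\sT_{A_\lambda}=\colim_{\alpha<\lambda}\sT_{A_\alpha}$. By the previous paragraph, $\sT_{A_\lambda}(Z_\bullet)$ is projectively cofibrant. A trivial cofibration $Z\to Z'$ between cofibrant objects induces an objectwise weak equivalence between two transfinite sequences of cofibrations of cofibrant objects. It therefore induces a weak equivalence $\sT_{A_\lambda}(Z)\to\sT_{A_\lambda}(Z')$. This completes the induction.

Now suppose $\sT$ has type (b), and let $A$ be a cell algebra. The axiom in dimension zero shows that $UA$ is cofibrant. For a (trivial) cofibration $X\to Y$, the map $UA\to U(A[Y])$ is $\sT_{\id}$ applied to $UA\to UA\sqcup_XY$, so it is a (trivial) cofibration. By induction, the same rewriting shows that every cell complex of free maps on cofibrations is a cell algebra. So $\sT$ is semi-admissible by Theorem \ref{thm:transfer} and Remark \ref{rem:adm}.

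A cofibrant algebra $A$ is a retract of a cell algebra. Hence each $\sT_u$ with $u:X\to UA$ is a retract of a functor satisfying the pushout product axiom, and satisfies it too. It is convergent by Lemma \ref{lem:analytic} and Proposition \ref{prop:key}.
\end{proof}

\subsection{Colored Operads}

\begin{proposition}\label{prop:operads}
Suppose $\sO$ is a $\fC$-colored operad in a cofibrantly generated symmetric monoidal model category $\V$, and one of the following holds.
\begin{enumerate}
\item $\sO$ is $\Sigma$-cofibrant.
\item $\sO$ is entrywise cofibrant and $\V$ satisfies $(\clubsuit)$.
\item $\V$ satisfies $(\mathrm{h})$.
\end{enumerate}
Then the monad $\sT=\sO\circ-$ on $\V^{\fC}$ is semi-admissible and convergent.
\end{proposition}

\begin{proof}
The monad is sifted. The transferred structure exists, and is cofibrantly generated by free maps, by \cite{wy-loc} (6.3.1), \cite{wy-loc} (6.2.3), and \cite{ps} (1.1), respectively. In the first two cases, $U$ preserves cofibrant objects and cofibrations between them, so Remark \ref{rem:adm} applies. In the third case, conditions (2) and (3) of Def.~\ref{def:adm} follow directly from $(\mathrm{h})$.

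Call a $\Sigma_t$-object \emph{allowed} if it is projectively cofibrant in case (1), or cofibrant in $\V$ in case (2). In case (3), every object is allowed. Suppose $Z$ is allowed and $i:X\to Y$ is a cofibration between cofibrant objects of $\V$. Then:
\begin{itemize}
\item $Z\otimes_{\Sigma_t}i^{\square t}$ is a cofibration, or an h-cofibration in case (3).
\item $Z_s=Z\otimes_{\Sigma_{t-s}}X^{\otimes(t-s)}$ is an allowed $\Sigma_s$-object for $0<s<t$.
\end{itemize}
In case (1) these follow from \cite{bm06} (2.5.2), and otherwise from Def.~\ref{def:club}.

Let $A$ be a cofibrant algebra, and first place $i$ in a single color $c$. By \cite{wy-loc} (4.3.16), the entry $A[Y]_d$ is the colimit of a sequence
\[A_d=G_0(Y)\to G_1(Y)\to G_2(Y)\to\cdots,\]
natural in $Y\in X/\V$. Its $t$th map is a pushout of $\sO_A\binom{d}{[tc]}\otimes_{\Sigma_t}i^{\square t}$, where $\sO_A$ is the enveloping operad. The object $\sO_A\binom{d}{[tc]}$ is allowed. In case (2) this is \cite{wy-loc} (6.2.4). In case (1) it follows by induction over cells from \cite{wy-loc} (5.3.2), since every stage of that filtration is then a projective cofibration.

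The domain $Q^t_{t-1}$ of $i^{\square t}$ has a natural filtration $X^{\otimes t}=Q^t_0\to\dots\to Q^t_{t-1}$, in which
\[Z\otimes_{\Sigma_t}Q^t_{s-1}\longrightarrow Z\otimes_{\Sigma_t}Q^t_s\]
is a pushout of $Z_s\otimes_{\Sigma_s}i^{\square s}$; see \cite{harper} and \cite{wy-loc} (4.3.15). All the pushouts and sequential colimits just described are homotopy colimits. In cases (1) and (2), this is because they are taken along cofibrations and, by induction on $t$, all objects are cofibrant. In case (3) it follows from $(\mathrm{h})$.

Constant functors, and the functors $Y\mapsto Z\otimes_{\Sigma_t}Y^{\otimes t}$, are convergent by Lemma \ref{lem:formal}(2). By Lemma \ref{lem:formal}(1) and induction on $t$, so is $Y\mapsto Z\otimes_{\Sigma_t}Q^t_{t-1}$ for every allowed $Z$. Hence each $G_t$ is convergent, and so is $Y\mapsto A[Y]_d$.

To finish, let $\mathcal{K}$ be the class of cofibrations $X\to Y$ between cofibrant objects of $\V^{\fC}$ at which $\sT_u$ converges for all cofibrant $A$ and all $u$. It contains those concentrated in one color, so it suffices to show that it is closed under coproducts. For two members $X\to Y$ and $X'\to Y'$, consider the bisimplicial object $U(A[B_pY][B_qY'])$. Its diagonal is $U(A[B_\bullet(Y\sqcup Y')])$. Taking homotopy colimits first in $q$ and then in $p$ gives $U(A[Y][Y'])$, as required. For an infinite coproduct, well-order the summands and use transfinite induction. At limit ordinals, apply Def.~\ref{def:adm}(3) to the sequences $A[Y_{<\alpha}]$ and $A[B_nY_{<\alpha}]$, where $Y_{<\alpha}$ is the partial coproduct.
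\end{proof}

\subsection{Main Theorem}

\begin{theorem}[Lifting Quillen Equivalences for Convergent Monads]\label{thm:convergent}
Suppose:
\begin{enumerate}
\item $L:\M\rightleftarrows\N:R$ is a Quillen equivalence.
\item $\sS$ and $\sT$ are semi-admissible monads on $\M$ and $\N$, and $U\Rbar=RU$.
\item At least one of $\sS$ and $\sT$ is convergent.
\end{enumerate}
Then $(\Lbar,\Rbar)$ is a Quillen equivalence if and only if both monads are convergent and $\chi_{FZ}$ is a weak equivalence for every cofibrant $Z\in\M$.
\end{theorem}

\begin{proof}
\emph{Step 1: $(\Lbar,\Rbar)$ is a Quillen equivalence if and only if $\chi_A$ is a weak equivalence for all cofibrant $A$.}
Let $A$ be cofibrant, $B$ fibrant, and $\varphi:\Lbar A\to B$ a map with adjoint $\overline{\varphi}$. The map $U\varphi\circ\chi_A$ is adjoint to $QUA\to UA\to RUB$. So it is a weak equivalence exactly when $\overline{\varphi}$ is. Sufficiency now follows from the $2$-out-of-$3$ property, as in \cite{wy}. For necessity, take $\varphi$ to be a fibrant replacement.

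\emph{Step 2: the conditions are sufficient.}
Call a cofibrant algebra $A$ \emph{good} if $\chi_{A\sqcup FZ}$ is a weak equivalence for all cofibrant $Z$. The initial algebra is good by hypothesis. Suppose $A$ is good and $u:X\to UA$ has cofibrant domain. By \eqref{eq:Lcell}, the comparison map is a natural transformation
\[\chi_{A[Y]}:LQ\sS_u(Y)\longrightarrow\sT_{u'}(LY)\]
of functors on $X/\M$. The source is convergent because $LQ$ preserves homotopy colimits. The target is convergent because $LB_\bullet Y=B_\bullet LY$. By \eqref{eq:free}, the transformation is a weak equivalence at each $X\sqcup Z$. By Lemma \ref{lem:formal}(3), it is one at $Y\sqcup Z$ for every cofibration $X\to Y$ and every cofibrant $Z$. Thus $A[Y]$ is good.

Suppose a limit stage $A_\lambda$ of a cell algebra has good predecessors $A_\alpha$. Def.~\ref{def:adm}(3), applied to both monads, shows that $\chi_{A_\lambda\sqcup FZ}$ is the homotopy colimit of the maps $\chi_{A_\alpha\sqcup FZ}$. So $A_\lambda$ is good. Hence all cell algebras are good, and so are their retracts. Now apply Step 1.

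\emph{Step 3: the conditions are necessary.}
Suppose $(\Lbar,\Rbar)$ is a Quillen equivalence. By Step 1, $\chi_A$ is a weak equivalence for all cofibrant $A$. It remains to show that $\sS$ is convergent if and only if $\sT$ is.

A \emph{datum} $(A,X,Y)$ consists of a cofibrant algebra $A$, a map $u:X\to UA$ with $X$ cofibrant, and a cofibration $X\to Y$. A \emph{weak equivalence} of data is a compatible triple of weak equivalences. By the Gluing Lemma, it induces weak equivalences on $A[Y]$ and on each $A[B_nY]$. So convergence at a datum is invariant under weak equivalences of data. Also, $\sS$ converges at $(A,X,Y)$ if and only if $\sT$ converges at $(\Lbar A,LX,LY)$. This is because $\chi$ is a weak equivalence and $LQ$ preserves homotopy colimits and reflects weak equivalences. It therefore suffices to connect every datum $(B,X',Y')$ for $\sT$ to one of the latter form.

Choose trivial cofibrations $B\to B''$, $X'\to X''$, and $X''\sqcup_{X'}Y'\to Y''$ with fibrant targets. Extend $X'\to UB''$ over $X''$. This gives a weak equivalence $(B,X',Y')\to(B'',X'',Y'')$. Next choose trivial fibrations $A\to\Rbar B''$ and $X\to RX''$ with cofibrant sources. Lift $X\to RX''\to RUB''$ to $UA$. Factor $X\to RY''$ as a cofibration $X\to Y$ followed by a weak equivalence. Both adjunctions are Quillen equivalences, so the adjoint maps form a weak equivalence $(\Lbar A,LX,LY)\to(B'',X'',Y'')$.
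\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Both monads are semi-admissible and convergent by Theorem \ref{thm:ab} and Proposition \ref{prop:operads}. Apply Theorem \ref{thm:convergent}.
\end{proof}

\section{Special Cases: Change of Category and Rectification}\label{sec:special}

We first check that Theorem \ref{thm:A} contains the lifting theorems of \cite{wy}. We then turn to monads that need not come from operads.

\subsection{Change of Category for Colored Operads}

Suppose $L:\V\rightleftarrows\W:R$ is a Quillen equivalence of cofibrantly generated symmetric monoidal model categories, with $R$ lax symmetric monoidal. A map $f:\sO\to R\sP$ of $\fC$-colored operads determines a functor $\Rbar$. The map $L(\sO\circ Z)\to\sP\circ LZ$ is, in color $d$, the coproduct of the maps
\begin{equation}\label{eq:arity}
L\Bigl(\sO\tbinom{d}{\underline{c}}\otimes_{H}Z_{\underline{c}}\Bigr)\longrightarrow\sP\tbinom{d}{\underline{c}}\otimes_{H}(LZ)_{\underline{c}}.
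\end{equation}
Here $\underline{c}$ runs over representatives of the orbits of profiles. If $\underline{c}$ has $n_j$ entries of color $c_j$, then $H=\prod_j\Sigma_{n_j}$ and $Z_{\underline{c}}=\bigotimes_jZ_{c_j}^{\otimes n_j}$. The maps are induced by the oplax structure of $L$ and the adjoint $\overline{f}:L\sO\to\sP$.

The following two conditions are from \cite{wy}. In both, all $\Sigma_n$-objects are assumed to have cofibrant underlying objects.
\begin{quote}
$(\star)$: In $\W$, each functor $-\otimes_{\Sigma_n}X$ preserves weak equivalences.

$(\#)$: Each map $L(W\otimes_{\Sigma_n}X)\to LW\otimes_{\Sigma_n}LX$ is a weak equivalence.
\end{quote}

\begin{corollary}\label{cor:wy}
Suppose $L(X\otimes Y)\to LX\otimes LY$ is a weak equivalence for cofibrant $X$ and $Y$, and $\overline{f}$ is an entrywise weak equivalence. Suppose also that one of the following holds.
\begin{enumerate}
\item $\sO$ and $\sP$ are $\Sigma$-cofibrant.
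\item $\sO$ and $\sP$ are entrywise cofibrant, $\V$ and $\W$ satisfy $(\clubsuit)$, and $(\star)$ and $(\#)$ hold.
\end{enumerate}
Then $\Lbar:\Alg(\sO)\rightleftarrows\Alg(\sP):\Rbar$ is a Quillen equivalence.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:A}, it suffices to show that \eqref{eq:arity} is a weak equivalence between cofibrant objects when $Z$ is cofibrant. In case (1), it is obtained by taking coinvariants of a weak equivalence between projectively cofibrant $H$-objects, so Ken Brown's Lemma applies.

In case (2), suppose $W$ and $W'$ are $\Sigma_n$-objects with cofibrant underlying objects, and $LW\to W'$ is an equivariant weak equivalence. The maps
\begin{align*}
L(W\otimes_{\Sigma_n}Z_c^{\otimes n})&\to LW\otimes_{\Sigma_n}L(Z_c^{\otimes n})\\
&\to LW\otimes_{\Sigma_n}(LZ_c)^{\otimes n}\to W'\otimes_{\Sigma_n}(LZ_c)^{\otimes n}
\end{align*}
are weak equivalences, by $(\#)$ and by $(\star)$ in each variable. The objects $W\otimes_{\Sigma_n}Z_c^{\otimes n}$ and $W'\otimes_{\Sigma_n}(LZ_c)^{\otimes n}$ are cofibrant by $(\clubsuit)$. The composite respects any group action that commutes with $\Sigma_n$. Starting from $\overline{f}$ and applying this once for each factor of $H$ gives \eqref{eq:arity}.
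\end{proof}

\begin{remark}
Case (2) implies the main theorem of \cite{wy}, and case (1) implies its $\Sigma$-cofibrant version. We have not used the hypotheses of \cite{wy} on the unit, on the domains of the generating cofibrations, or on the cofibrancy of coinvariants. When $(\star)$ or $(\#)$ fails, Theorem \ref{thm:A} still gives an exact criterion. It also allows functors $\Rbar$ that do not come from maps of operads.
\end{remark}

\subsection{Rectification for Differential Graded Monads}

Let $k$ be any field, and write $X^\natural$ for the graded object underlying $X\in\Ch(k)^{\fC}$. Call a monad $\sT$ on $\Ch(k)^{\fC}$ \emph{graded analytic} if there is a natural isomorphism $(\sT X)^\natural\cong G(X^\natural)$, where $G$ preserves filtered colimits and is a filtered colimit of functors of finite Eilenberg--Mac~Lane degree.

\begin{corollary}[Rectification]
The algebras over a graded analytic monad have a transferred semi-model structure if and only if the monad preserves quasi-isomorphisms. A map $\sS\to\sT$ between two graded analytic monads with this property induces a Quillen equivalence if and only if $\sS Z\to\sT Z$ is a quasi-isomorphism for all $Z$.
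\end{corollary}

\begin{proof}
A graded analytic monad is analytic by Remark \ref{rem:degree}(2)--(4). Every complex is cofibrant, and the cofibrations are the monomorphisms. A cofibration cube becomes a coproduct cube when differentials are forgotten. By Remark \ref{rem:degree}(2), its image has an injective corner map. So the monad has type (a) if it preserves quasi-isomorphisms, and Theorem \ref{thm:A} applies. Conversely, if the transferred structure exists, then $UF$ preserves quasi-isomorphisms by Ken Brown's Lemma.
\end{proof}

\begin{example}
For a dg operad $\sO$ with $\sO(0)=0$, Fresse's divided power construction \cite{fresse00}
\[X\longmapsto\bigoplus_{n\geq1}\bigl(\sO(n)\otimes X^{\otimes n}\bigr)^{\Sigma_n}\]
is a graded analytic monad.

An analytic monad on vector spaces, such as the one for restricted Lie algebras, acts degreewise on simplicial vector spaces. The resulting monad has type (a). The condition on cubes holds as above, and degreewise functors preserve simplicial homotopy equivalences. So Theorem \ref{thm:A} applies to lifts of the Dold--Kan equivalence between such a monad and a graded analytic one that preserves quasi-isomorphisms, in any characteristic. Here the latter is taken on non-negatively graded complexes, where the preceding proof is unchanged.
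\end{example}

\section{Counterexamples}\label{sec:counter}

This section proves Theorem \ref{thm:B}. Let $\V$ be $\sSet$ or $\Ch(k)$ for a field $k$. In both cases the cofibrations are the monomorphisms. Write $*$ for the terminal object.

\subsection{From Functors to Monads}

\begin{lemma}\label{lem:comma}
Suppose $P\in\V$, and $\Phi:P/\V\to\V$ is a functor such that:
\begin{enumerate}
\item $\Phi$ preserves reflexive coequalizers, filtered colimits, monomorphisms, and weak equivalences.
\item $\Phi(P\sqcup Y)\to*$ is a weak equivalence for all $Y\in\V$.
\item $\Phi(Y)\to*$ is not a weak equivalence for some monomorphism $P\to Y$.
\end{enumerate}
Then there is a map of monads $\sS\to\sT$ on $\V\times\V$, with
\[\sS(Y,Z)=\bigl(P\sqcup Y,\ \Phi(P\sqcup Y)\sqcup Z\bigr),\qquad\sT(Y,Z)=(P\sqcup Y,\ *\sqcup Z),\]
that has all the properties stated before the list in Theorem \ref{thm:B}. If $\Phi$ sends pushout cubes of monomorphisms to cubes with injective corner map, then $\sS$ satisfies the relative pushout product axiom.
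\end{lemma}

\begin{proof}
Consider the category of triples $(Y,Z,\Phi Y\to Z)$ with $Y\in P/\V$ and $Z\in\V$. Its forgetful functor to $\V\times\V$ is conservative, creates reflexive coequalizers and filtered colimits, and has a left adjoint given by the formula for $\sS$. So it is monadic, and $\sS$ is sifted. The constant functor $*$ gives $\sT$ in the same way, and $\Phi\to*$ gives the map of monads. The monad $\sT$ comes from the two-colored operad that has only identities and the objects $P$ and $*$ of nullary operations. This operad is $\Sigma$-cofibrant.

For an algebra $A=(Y_A,Z_A)$ and a map $u:(X_1,X_2)\to(Y_A,Z_A)$, the universal property of the pushout gives
\begin{equation}\label{eq:comma}
\sS_u(Y_1,Y_2)=\bigl(Y',\ \Phi(Y')\sqcup_{\Phi(Y_A)}Z'\bigr),
\end{equation}
where $Y'=Y_A\sqcup_{X_1}Y_1$ and $Z'=Z_A\sqcup_{X_2}Y_2$. By (1), $\sS_u$ preserves cofibrations and trivial cofibrations, for every algebra $A$. So the transferred model structure exists \cite{hirschhorn} (11.3.2), and $U$ preserves cofibrations. The same holds for $\sT$.

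By (2), $\sS\to\sT$ is an objectwise weak equivalence. Choose $Y$ as in (3), and attach $(P,\varnothing)\to(Y,\varnothing)$ to the initial algebra. The result is the cofibrant algebra $(Y,\Phi Y)$. Its comparison map $(Y,\Phi Y)\to(Y,*)$ is not a weak equivalence. By Step 1 in the proof of Theorem \ref{thm:convergent}, the adjunction is not a Quillen equivalence.

For the last assertion, only cofibration cubes of dimension at least two remain to be considered. In \eqref{eq:comma}, the cubes $Y'_\bullet$ and $Z'_\bullet$ and the constant cube $\Phi(Y_A)$ are pushout cubes, so their corner maps are invertible. The corner map in the second component is therefore a pushout of that of $\Phi(Y'_\bullet)$.
\end{proof}

When $\V=\Ch(k)$, we take $P=k$ in degree $0$. An object of $P/\V$ is then a complex $(Y,\partial)$ with a cycle $y\in Y_0$. We will construct functors whose homology is zero if $y$ is not a boundary, and is naturally isomorphic to $k$, in one fixed degree, if $y$ is a boundary. Such a functor preserves quasi-isomorphisms and satisfies (2) and (3).

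\subsection{Analyticity Is Needed}

\begin{proof}[Proof of Theorem \ref{thm:B}(1)]
For $p\geq0$, consider the sets $V_p=Y_1^{p+1}$ and $W_p=Y_0^{p+1}$, and let $\mathbf{y}=(y,\dots,y)\in W_p$. Let $E_p$ be the quotient of $V_p\times W_p$ that identifies $(v,\partial v)$ with $(v,\mathbf{y})$ for each $v$. Put $\Pi=\{v\in Y_1:\partial v=y\}$. Writing $k[-]$ for the free vector space on a set, we have an exact sequence
\[0\to k[\Pi^{p+1}]\to k[V_p]\xrightarrow{\ \theta\ }k[V_p\times W_p]\to k[E_p]\to0,\]
where $\theta[v]=[v,\partial v]-[v,\mathbf{y}]$. Exactness is checked separately for each $v\in V_p$. Omitting and repeating coordinates makes the sequence simplicial in $p$.

Let $\Phi(Y,y)$ be the total complex of the last three terms, with $k[V_p]$ in degree $p+2$. It is non-negatively graded. It is naturally quasi-isomorphic to the chain complex of $\Pi^{\bullet+1}$, shifted up by two. The simplicial set $\Pi^{\bullet+1}$ is contractible if $y$ is a boundary and is empty otherwise. So $\Phi$ has the required homology.

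The set-valued functors $V_p$ and $V_p\times W_p$ preserve reflexive coequalizers and filtered colimits. So does $E_p$, which is a coequalizer of two maps $V_p\to V_p\times W_p$. Hence so does $\Phi$.

Now let $Y_\bullet$ be a pushout cube of monomorphisms. A cube of sets is free exactly when its maps are injective and each element of its last vertex lies in a smallest vertex, called its \emph{support}. In each degree, $Y_\bullet$ is a coproduct cube of vector spaces, so it is free as a cube of sets. Hence $V_p(Y_\bullet)$ and $(V_p\times W_p)(Y_\bullet)$ are free. The elements $(v,\partial v)$ and $(v,\mathbf{y})$ both have the same support as $v$, so $E_p(Y_\bullet)$ is free as well. Thus $\Phi(Y_\bullet)$ is, in each degree, a free cube of vector spaces, and its corner map is injective. In particular $\Phi$ preserves monomorphisms. Lemma \ref{lem:comma} finishes the proof.
\end{proof}

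\subsection{A Condition on the Base Is Needed}

\begin{proof}[Proof of Theorem \ref{thm:B}(2)]
Let $P=\partial\Delta^1$, so that an object of $P/\sSet$ is a simplicial set $Y$ with two vertices $y_0$ and $y_1$. With $\Phi$ as in the previous proof, let $\Phi'(Y)$ be the simplicial set underlying the Dold--Kan image of
\[\Phi\bigl(C_*(Y;k),\,y_1-y_0\bigr).\]
Each functor in this composite satisfies condition (1) of Lemma \ref{lem:comma}. The space $\Phi'(P\sqcup Y)$ is contractible, while $\Phi'(\Delta^1)$ is a $K(k,2)$. A pushout cube of monomorphisms is sent, in each simplicial degree, to a free cube of vector spaces. Such a cube is also free as a cube of sets, so its corner map in sets is injective. Lemma \ref{lem:comma} therefore applies to $\Phi'$.

It remains to see that $\sS$ is analytic. In fact every sifted monad on $\sSet\times\sSet$ is. Let $\mathcal{F}$ be the full subcategory of finite coproducts of representable objects. The canonical map
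\[\int^{K\in\mathcal{F}}\mathrm{Hom}(K,Y)\cdot\sS K\longrightarrow\sS Y\]
is invertible for $Y\in\mathcal{F}$. Both sides preserve reflexive coequalizers and filtered colimits, and $\mathcal{F}$ generates the category under these colimits. So the map is always invertible. If $K$ has $r$ summands, then $\mathrm{Hom}(K,Y)$ is a product of $r$ sets of simplices. On a coproduct cube it gives a free cube whose supports have at most $r$ elements. By Remark \ref{rem:degree}(1), each functor $\mathrm{Hom}(K,-)\cdot\sS K'$ has degree at most $r$. Hence $\sS$ is analytic.
\end{proof}

\subsection{The Pushout Product Axiom Is Needed}

\begin{proof}[Proof of Theorem \ref{thm:B}(3)]
Let $k=\mathbb{F}_2$. For a vector space $W$, let $\Lambda(W)=\mathrm{Sym}(W)/(w^2-w:w\in W)$ be the free Boolean algebra on $W$. For $p\geq0$, put
\[\Lambda_p=\Lambda(Y_0)^{\otimes p},\qquad V_p=(k\oplus Y_1)^{\oplus p}.\]
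Let $d:V_p\to\Lambda_p$ be the linear map that sends $(a,v)$ in the $j$th summand to $a(1+y)+\partial v$ in the $j$th tensor factor. Let $J_p$ be the ideal generated by its image. The sum of the $p+1$ maps $\Lambda_p\to\Lambda_{p+1}$ that insert $1$ makes $\Lambda_\bullet$ a complex, with $\Lambda_p$ in degree $-p$, and $J_\bullet$ is a subcomplex. Define $\Phi(Y,y)$ to be the mapping cone of $J_\bullet\to\Lambda_\bullet$. It preserves monomorphisms, since $\Lambda_p$ does and $J_p$ is a subfunctor of $\Lambda_p$.

Put $H=\Lambda_1/J_1$. Then $\Phi(Y,y)$ is naturally quasi-isomorphic to the Amitsur complex
\[k\to H\to H\otimes H\to\cdots.\]
If $y$ is a boundary, then $J_1$ contains $y$ and $1+y$. So $H=0$, and the complex is $k$. Otherwise there is a linear form on $Y_0$ that kills the boundaries and sends $y$ to $1$. It gives an algebra map $H\to k$, and applying this map to the first tensor factor contracts the complex. So $\Phi$ has the required homology.

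We must still show that $\Phi$ preserves reflexive coequalizers and filtered colimits, and is analytic. Let $q(V)\subseteq V\oplus(V\otimes V)$ be spanned by the elements $(v,v\otimes v)$. We claim that the natural sequence
\begin{equation}\label{eq:ideal}
\Lambda_p\otimes q(V_p)\xrightarrow{\ \alpha\ }\Lambda_p\otimes V_p\xrightarrow{\ \beta\ }J_p\longrightarrow0
\end{equation}
is exact, where
\[\alpha\bigl(a\otimes(v,v\otimes v)\bigr)=a(1+dv)\otimes v,\qquad\beta(a\otimes v)=a\,dv.\]
The map $\alpha$ is well defined, being the restriction of $a\otimes(v,v'\otimes v'')\mapsto a\otimes v+a\,dv'\otimes v''$. All three terms preserve filtered colimits, so we may assume that $Y$ is finite dimensional. Then $\Lambda_p$ is a finite product of copies of $k$, and exactness can be checked on each factor. On a factor, $d$ is a linear form $\ell$ on $V_p$. The elements $(1+\ell(v))v$ are exactly the elements of $\ker\ell$, which proves the claim.

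As a functor on vector spaces, $\Lambda$ is the union of the images of $\bigoplus_{j\leq n}W^{\otimes j}$, which have finite degree. The functor $q$ has degree at most two. By Remark \ref{rem:degree}(2) and (3), $\Lambda_p$ and the first two terms of \eqref{eq:ideal} are analytic functors of $(Y,y)$ that preserve reflexive coequalizers. The same then holds for the cokernel $J_p$, and for $\Phi$ by Remark \ref{rem:degree}(4). So the monad $\sS$ of Lemma \ref{lem:comma} is analytic. By its formula, it preserves cofibrations and weak equivalences.
\end{proof}

\begin{thebibliography}{BGMN21}

\bibitem[AHKN26]{ahkn} B. Antieau, E. H\"ubner, D. Kubrak, and J. Nuiten, Derived plethystic algebra, arXiv:2610.12839.

\bibitem[BGMN21]{bgmn} C. Barwick, S. Glasman, A. Mathew, and T. Nikolaus, K-theory and polynomial functors, arXiv:2102.00936.

\bibitem[BB17]{bb} M. Batanin and C. Berger, Homotopy theory for algebras over polynomial monads, Theory Appl. Categ. 32 (2017), 148--253.

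\bibitem[BM03]{bm03} C. Berger and I. Moerdijk, Axiomatic homotopy theory for operads, Comment. Math. Helv. 78 (2003), 805--831.

\bibitem[BM06]{bm06} C. Berger and I. Moerdijk, The Boardman--Vogt resolution of operads in monoidal model categories, Topology 45 (2006), 807--849.

\bibitem[Bor94]{borceux} F. Borceux, Handbook of Categorical Algebra 2, Cambridge Univ. Press, 1994.

\bibitem[Car24]{carmona} V. Carmona, Enveloping operads and applications, arXiv:2407.18190.

\bibitem[EM54]{em} S. Eilenberg and S. Mac Lane, On the groups $H(\Pi,n)$, II, Ann. of Math. 60 (1954), 49--139.

\bibitem[EKMM97]{ekmm} A. D. Elmendorf, I. Kriz, M. A. Mandell, and J. P. May, Rings, Modules, and Algebras in Stable Homotopy Theory, Math. Surveys Monogr. 47, Amer. Math. Soc., 1997.

\bibitem[Fre00]{fresse00} B. Fresse, On the homotopy of simplicial algebras over an operad, Trans. Amer. Math. Soc. 352 (2000), 4113--4141.

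\bibitem[Fre09]{fresse-book} B. Fresse, Modules over Operads and Functors, Lecture Notes in Math. 1967, Springer, 2009.

\bibitem[GJ99]{gj} P. Goerss and J. F. Jardine, Simplicial Homotopy Theory, Progr. Math. 174, Birkh\"auser, 1999.

\bibitem[Goo92]{goodwillie} T. Goodwillie, Calculus II: analytic functors, K-Theory 5 (1992), 295--332.

\bibitem[Har10]{harper} J. E. Harper, Homotopy theory of modules over operads and non-$\Sigma$ operads in monoidal model categories, J. Pure Appl. Algebra 214 (2010), 1407--1434.

\bibitem[Hir03]{hirschhorn} P. Hirschhorn, Model Categories and Their Localizations, Math. Surveys Monogr. 99, Amer. Math. Soc., 2003.

\bibitem[Hov99]{hovey} M. Hovey, Model Categories, Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

\bibitem[JN14]{jn} N. Johnson and J. Noel, Lifting homotopy $T$-algebra maps to strict maps, Adv. Math. 264 (2014), 593--645.

\bibitem[KMZ26]{kmz} H. J. Kong, J. P. May, and F. Zou, The homotopical monadicity theorem, arXiv:2607.12124.

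\bibitem[Lur17]{lurie} J. Lurie, Higher Algebra, 2017.

\bibitem[Mar26]{marc} G. Marc, On sifted homotopy colimits of algebras over an $N_\infty$-operad, arXiv:2604.00734.

\bibitem[Mur14]{muro} F. Muro, Homotopy theory of non-symmetric operads, II: change of base category and left properness, Algebr. Geom. Topol. 14 (2014), 229--281.

\bibitem[PS18]{ps} D. Pavlov and J. Scholbach, Admissibility and rectification of colored symmetric operads, J. Topol. 11 (2018), 559--601; arXiv:1410.5675.

\bibitem[SS03]{ss03} S. Schwede and B. Shipley, Equivalences of monoidal model categories, Algebr. Geom. Topol. 3 (2003), 287--334.

\bibitem[Wei99]{weiss} M. Weiss, Embeddings from the point of view of immersion theory, Part I, Geom. Topol. 3 (1999), 67--101.

\bibitem[WY18]{wy-loc} D. White and D. Yau, Bousfield localization and algebras over colored operads, Appl. Categ. Structures 26 (2018), 153--203; arXiv:1503.06720.

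\bibitem[WY19]{wy} D. White and D. Yau, Homotopical adjoint lifting theorem, Appl. Categ. Structures 27 (2019), 385--426; arXiv:1606.01803.

\end{thebibliography}

\end{document}
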